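\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Id}{\mathbf I}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ent}{\mathsf H}
\newcommand{\dent}{\mathsf h}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{The Secrecy Capacity of the MIMO Gaussian Wiretap Channel with a Cooperative Jammer to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the secrecy capacity of the Gaussian wiretap channel with a cooperative jammer for arbitrary numbers of antennas, link strengths and transmit power. The approximation is the minimum of three log-determinant expressions and involves no optimization. With $m$ transmit antennas in total, no code exceeds it by more than $2m$ bits. A structured jamming scheme comes within $20m+2m\log(4/\epsilon)$ bits of it for all but a fraction $\epsilon$ of the values of one phase. Such an exceptional set cannot be avoided, and the order $m\log(1/\epsilon)$ is best possible. Under Rayleigh fading there is no exception, and the ergodic secrecy capacity is determined to within $24$ bits per antenna. We then let the jammer send a confidential message of its own, and determine the whole secrecy capacity region of the resulting two-user MIMO multiple-access wiretap channel to within $O(m\log(2/\epsilon))$ bits, for both complex and real channels.
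\end{abstract}

\section{Introduction}
The secrecy capacity of a wiretap channel with one transmitter is well understood \cite{Wyner,CK}, also when the terminals have several antennas \cite{KW,OH}. It can be increased by a helper that jams the eavesdropper \cite{TY,Tang}. The helper knows neither the message nor the source signal, and it disturbs the legitimate receiver as well. For this reason the capacity of the helper-assisted channel has remained unknown.

One line of work restricts the inputs to be Gaussian. For the multi-input multi-output (MIMO) channel, Fakoorian and Swindlehurst \cite{FS} design the jamming covariance. Li, Chen, Fang and Petropulu \cite{Li}, whose paper is our starting point, give algorithms for the nonconvex maximization over both covariances and find the secure degrees of freedom (s.d.o.f.) of that maximum. They leave the secrecy capacity as an open problem. A second line of work allows all codes but lets the power tend to infinity. He and Yener \cite{HY} show that structured codes outperform Gaussian ones. The s.d.o.f.\ of almost every channel is found by Xie and Ulukus \cite{XU} for single antennas and by Nafea and Yener \cite{NY} for multiple antennas. When the helper also has a message, Mukherjee and Ulukus \cite{MU} find the sum s.d.o.f.\ for equal numbers of antennas at the legitimate terminals. These results give only the coefficient of $\log P$, and do not show how the capacity depends on the strengths of the links.

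In this paper we determine the capacity over all codes to within a gap that depends neither on the power nor on the link strengths. The converse and the scheme rest on the same reduction. The transmit vector is replaced by the error that the eavesdropper makes in estimating it, and the source and the helper use two independent copies of this error. This removes the eavesdropper from the problem and leaves a pair of matrices $(E,F)$. Theorem~\ref{th1} expresses the approximate capacity in closed form in terms of this pair. Theorem~\ref{th2} gives the approximate capacity region when the helper also has a message.

The closest finite-power results known to us concern single antennas. Fritschek and Wunder \cite{FW} seek a constant gap when the two gains to the eavesdropper are equal, and their bounds do not meet for all parameters. Chen and Geng \cite{CG} find the generalized s.d.o.f.\ of the symmetric channel and leave a constant gap for future work. We use several earlier ideas. Aligning the jamming with the message at the eavesdropper is common to \cite{HY,XU,NY,Li}. Adding a secrecy bound to a decoding bound so that the jamming entropy cancels is due to \cite{XU}, and independent copies are a standard device for entropic sumset inequalities \cite{Tao}. Signals received at the noise level come from \cite{ETW,KV}, and constant gaps outside an outage set from \cite{NM}. Sorting tuples of lattice points by their linear relations goes back to Rogers \cite{Rogers}, and was used for interference alignment in \cite{OE}.

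Section II gives the model. Section III treats a helper that only jams, and Section IV a helper with a message. Section V contains examples and Section VI concludes. The longer proofs are in the appendices.

\textit{Notation:} Logarithms are to base 2, and $a^+=\max(a,0)$. Entropy and differential entropy are $\Ent$ and $\dent$. We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_\infty$ for the maximum norm on $\mathbb C^p=\mathbb R^{2p}$. The Gram matrix of $A$ is $AA^H$. We put
\[
L(A)=\log\det(\Id+AA^H),\qquad \Pi_A=(\Id+AA^H)^{-1/2},\qquad A/B=A(\Id+B^HB)^{-1/2}.
\]
Constants in $O(\cdot)$ are absolute.

\section{System Model and Problem Statement}
The source, helper, legitimate receiver and eavesdropper have $N_a$, $N_j$, $N_b$ and $N_e$ antennas. Let $m=N_a+N_j\ge2$ and $\nu=\min\{N_a,N_j,N_b\}\le m/2$. The legitimate receiver and the eavesdropper observe
\begin{equation}
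y=H_1x_1+H_2x_2+w_b,\qquad z=G_1x_1+G_2x_2+w_e,
\end{equation}
where $x_1$ is sent by the source and $x_2$ by the helper. The noises are independent, $\mathcal{CN}(0,\Id)$ and memoryless. The four complex matrices are arbitrary and known to all terminals.

The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. Transmitter $k$ maps $W_k$ and private randomness to a sequence of length $n$. The stacked input $x=(x_1;x_2)$ satisfies $\sum_t\EE\|x(t)\|^2\le nP$. A rate pair is achievable if the error probability and $I(W_1,W_2;z^n)/n$ both tend to zero. The closure of the set of achievable pairs is $\mathcal C$. The secrecy capacity with a cooperative jammer is
\[
C_s=\max\{R_1:(R_1,0)\in\mathcal C\}.
\]

We use two standard coding theorems. If $(U_1,x_1)$ and $(U_2,x_2)$ are independent and meet the power constraint, then \cite{CK}
\begin{equation}\label{code1}
C_s\ge I(U_1;y)-I(U_1;z).
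\end{equation}
Moreover, the multiple-access wiretap inner bound \cite{TY,YA} shows that $\mathcal C$ contains the pair
\begin{equation}\label{code2}
R_k=\big(I(U_k;y)-I(U_1,U_2;z)\big)^+,\qquad k=1,2.
\end{equation}

With $G=[G_1,G_2]$, define
\begin{equation}
\Gamma=\begin{bmatrix}\Gamma_1\\ \Gamma_2\end{bmatrix}=\Big(\frac mP\Id+G^HG\Big)^{-1/2},\qquad E=H_1\Gamma_1,\qquad F=H_2\Gamma_2,
\end{equation}
where $\Gamma_1$ has $N_a$ rows. Note that $\|\Gamma\|^2\le P/m$, $\|G\Gamma\|\le1$ and $\operatorname{rank}[E,F]\le m$.

\section{Helper-Assisted MIMO Wiretap Channel}
Let $S=E/F$. Our approximation of $C_s$ is
\begin{equation}\label{Cbar}
\bar C=\min\Big\{L(E),\ \ L([S,F]),\ \ \tfrac12L(S)+\tfrac12L([E,F])\Big\}.
\end{equation}
Roughly, $E$ describes the received message signals that the helper can mask, and $F$ describes the received jamming that masks them. The matrix $S$ describes the part that can be masked without disturbing the receiver.

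The gap involves one more quantity. For a square matrix $X$, let $\gamma(X)=2\sum_\mu\log(|\mu|/|\operatorname{Im}\mu|)\in[0,\infty]$, where $\mu$ runs over the nonzero eigenvalues with multiplicity. Put
\begin{equation}\label{g}
g=\max\big\{\gamma\big((\Id+SS^H+EE^H)^{-1}FE^H\big),\ \gamma\big((\Id+SS^H+FF^H)^{-1}EF^H\big)\big\}.
\end{equation}
Only the arguments of the eigenvalues enter $g$. We first prove the upper bound, then the lower bound, and finally show that $g$ is typically small.

\subsection{Upper bound}
Fix a code and run it twice independently, marking the second run by primes. In the converse proofs, symbols denote sequences of length $n$ and matrices act letter by letter. Define the normalized estimation errors $\xi,\xi'$ by
\[
x=\Gamma^2G^Hz+\Gamma\xi,\qquad x'=\Gamma^2G^Hz'+\Gamma\xi',
\]
and let $Z=(z,z')$. Throughout, $w$ is fresh standard noise.

The two encoders are independent. Hence $H_1x_1+H_2x_2'+w$ is a valid channel output for the messages $(W_1,W_2')$. It differs by a function of $Z$ from
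\begin{equation}
\bar y=E\xi+F\xi'+w .
\end{equation}
Fano's inequality and the secrecy constraint therefore give
\begin{equation}\label{fano}
\Ent(W_1,W_2'|\bar y,Z)=o(n),\qquad I(W_1,W_2,W_1',W_2';Z)=o(n).
\end{equation}
For a linear function $u$ of $(\xi,\xi')$ and a collection $\mathcal W$ of messages, write
\[
\br{u|\mathcal W}=\tfrac1n\big[\dent(u+w|\mathcal W,Z)-\dent(w)\big]\ge0,
\]
and write $\br{u}$ when $\mathcal W$ is empty.

\begin{lemma}\label{rules}
For all matrices of compatible sizes the following hold, also with $\xi$ and $\xi'$ interchanged:
\begin{align}
&\br{A\xi+A'\xi'|\mathcal W}\le\br{B\xi|\mathcal W}+L([A/B,A'])+2m,\label{ra}\\
&0\le\br{A\xi+A'\xi'|\mathcal W}-\br{A'\xi'|\mathcal W}\le\br{A\xi|\mathcal W},\label{rb}\\
&\br{u|\mathcal W}\le\br{\Pi_Cu|\mathcal W}+L(C).\label{rc}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{proposition}\label{p1}
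Every channel satisfies $C_s\le\bar C+2m$.
\end{proposition}
\begin{IEEEproof}
The two runs have the same law, so $\br{F\xi}=\br{F\xi'}$. Call this number $\phi$. By \eqref{fano} and \eqref{rb},
\[
R_1-o(1)\le\tfrac1nI(\xi;\bar y|Z)=\br{E\xi+F\xi'}-\phi\le\br{E\xi}.
\]
Applying \eqref{ra} with $B=0$ and with $B=F$ gives
\begin{align*}
\br{E\xi}&\le\min\{L(E),\ \phi+L(S)\}+2m,\\
\br{E\xi+F\xi'}-\phi&\le\min\{L([E,F])-\phi,\ L([S,F])\}+2m.
\end{align*}
Two of these four bounds are the first two terms of \eqref{Cbar}. The average of the other two is the third term.
\end{IEEEproof}

\subsection{Lower bound}
The scheme mirrors the converse. The source sends $\Gamma_1\xi$ and the helper sends $\Gamma_2\xi'$, where $\xi,\xi'$ are now independent, identically distributed vectors of our choice. Then
\begin{equation}\label{scheme}
y=E\xi+F\xi'+w_b,\qquad z=G\Gamma\xi+G_2\Gamma_2(\xi'-\xi)+w_e .
\end{equation}
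Since $\|G\Gamma\|\le1$, the eavesdropper learns little more than $\xi'-\xi$. We therefore need a constellation whose differences reveal little.

\textit{Definition 1:} Draw generators $\omega_1,\dots,\omega_D$ independently and uniformly from $\mathbb R^{2p}/\mathbb Z^{2p}$. For $k\in\mathbb Z^D$, let $\lambda(k)\in[-\frac12,\frac12)^{2p}\subset\mathbb C^p$ represent $k\cdot\omega=\sum_ik_i\omega_i$. An \emph{index} is a uniform random element of $\{1,\dots,Q\}^D$.

Almost surely $\lambda$ is injective. If $d_1,d_2,\dots\in\mathbb Z^D$ are linearly independent, then the points $d_i\cdot\omega$ are independent and uniform, because they are the image of $\omega$ under a surjective homomorphism of tori.

\begin{lemma}\label{tools}
Let $k,k'$ be independent indices, let $A,B$ be matrices of equal size with $p$ columns, and let $c$ be a vector. Then, for every injective $\lambda$,
\begin{align}
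&I\big(k;\lambda(k')-\lambda(k)\big)\le D+2p,\label{leak}\\
&\int_{\mathbb C^p}e^{-\|u\|^2/2-\|Au+c\|^2/2}\,du\le(2\pi)^p\,2^{-L(A)},\label{int}\\
&L(B)\ge L(A)+2\log\left|\frac{\det(\Id+BA^H)}{\det(\Id+AA^H)}\right|.\label{det}
\end{align}
\end{lemma}
\begin{IEEEproof}
The vector $k'-k$ takes at most $(2Q)^D$ values. Given it, each real coordinate of $\lambda(k')-\lambda(k)$ takes at most two values. Subtracting $\Ent(\lambda(k'))=D\log Q$ gives \eqref{leak}. Completing the square gives \eqref{int}. The Cauchy--Binet formula and the Cauchy--Schwarz inequality, applied to $[\Id,A]$ and $[\Id,B]$, give $|\det(\Id+BA^H)|^2\le2^{L(A)+L(B)}$, which is \eqref{det}.
\end{IEEEproof}

\begin{proposition}\label{p2}
Every channel satisfies $C_s\ge\bar C-20m-g$.
\end{proposition}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\subsection{Secrecy capacity to within a constant gap}
Let $C_s(\theta)$ and $g(\theta)$ refer to the channel in which $H_2$ is replaced by $e^{i\theta}H_2$. This replacement does not change $\bar C$.

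\begin{theorem}\label{th1}
For all numbers of antennas, all channel matrices and all $P>0$,
\begin{equation}
\bar C-20m-g\le C_s\le\bar C+2m .
\end{equation}
If $\theta$ is uniform on $[0,2\pi)$, then $\EE g(\theta)\le4\nu$, and for every $\epsilon\in(0,1)$, with probability at least $1-\epsilon$,
\begin{equation}
\bar C-20m-4\nu\log(4/\epsilon)\le C_s(\theta)\le\bar C+2m .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The first statement is Propositions \ref{p1} and \ref{p2}. Each matrix in \eqref{g} has at most $\nu$ nonzero eigenvalues, and the replacement multiplies them by $e^{\pm i\theta}$. Each of the two values of $\gamma$ is thus a sum of at most $\nu$ terms $-2\log|\sin(\theta+\theta_i)|$. Each term has mean 2, so $\EE g\le4\nu$. Next, $\EE|\sin\theta|^{-1/2}\le2$, so H\"older's inequality gives $\EE\,2^{\gamma/(4\nu)}\le2$. By Markov's inequality, each $\gamma$ exceeds $4\nu\log(4/\epsilon)$ with probability at most $\epsilon/2$.
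\end{IEEEproof}

\begin{corollary}
Fix any four channel matrices. For all but finitely many $\theta\in[0,2\pi)$, we have $\sup_{P>0}|C_s(\theta)-\bar C|<\infty$.
\end{corollary}
\begin{IEEEproof}
The matrices $EE^H$, $FF^H$, $FE^H$ and $SS^H=EE^H-EF^H(\Id+FF^H)^{-1}FE^H$ are rational in $P$. The eigenvalues in \eqref{g} are therefore algebraic in $P$. By its Puiseux expansion, each nonzero branch has a limiting argument as $P\to\infty$. Outside finitely many $\theta$, no rotated limit is a multiple of $\pi$, and then $g(\theta)$ is bounded for large $P$. For bounded $P$, both $\bar C$ and $C_s(\theta)$ are bounded.
\end{IEEEproof}

\begin{corollary}
Let the channel matrices be i.i.d.\ over time and known in advance to all terminals, with the power averaged over the fading. Suppose that $\EE L([H_1,H_2])<\infty$ and that the joint law is invariant under $H_2\mapsto e^{i\theta}H_2$, as for independent Rayleigh links with any path losses and antenna correlations. Let $\bar C_{\rm erg}$ be the least of the means of the three terms in \eqref{Cbar}. Then the ergodic secrecy capacity lies in $[\bar C_{\rm erg}-22m,\ \bar C_{\rm erg}+2m]$.
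\end{corollary}
\begin{IEEEproof}
For the converse, use the same fading sequence in both runs and condition on it. Appendix A works letter by letter and, by concavity, needs its trace bound only on average. Hence the proof of Proposition \ref{p1} holds with each $L$ replaced by its mean.

For achievability, apply the input of Appendix B to the block-diagonal channel formed by $\ell$ consecutive uses, and code over many such blocks. Each term of \eqref{Cbar} is additive over the $\ell$ uses, and $g$ is subadditive. Let $\ell\to\infty$, and use the law of large numbers and $\EE g\le4\nu\le2m$.
\end{IEEEproof}

\section{MIMO Multiple-Access Wiretap Channel}
We now allow $R_2>0$. Each transmitter then jams for the other, and the two jamming signals can be aligned at the legitimate receiver. Let $\hat E=\Pi_FE$ and $\hat F=\Pi_EF$, and define
\[
(A_0,\dots,A_3)=(0,\ E/F,\ E/\hat F,\ E),\qquad (B_0,\dots,B_3)=(0,\ F/E,\ F/\hat E,\ F),\qquad J=F/\hat F .
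\]
We split rate $R_k$ into three parts. The jamming for the part $f_k$ is received at the noise level. The jamming for the part $a$ is aligned with that of the other user. The remaining part is $b_k$. Put
\[
(\alpha_0,\dots,\alpha_3)=(0,\ f_1,\ f_1+a,\ f_1+a+b_1+b_2),
\]
and define $\beta_0,\dots,\beta_3$ in the same way with $f_2$ in place of $f_1$.

\textit{Definition 2:} The polygon $\mathcal R$ consists of the pairs with $0\le R_k\le f_k+a+b_k$ for some $f_1,f_2,a,b_1,b_2\ge0$ that satisfy, for all $0\le i,j\le3$,
\begin{align}
\alpha_i+\beta_j&\le L([A_i,B_j]),\label{c1}\\
\alpha_i+\beta_j+a&\le L([A_i,B_j,J]).\label{c2}
\end{align}

The aligning precoders are the $m\times2m$ blocks of
\[
\begin{bmatrix}T_1\\T_2\end{bmatrix}=\big(\Id+[F,E]^H[F,E]\big)^{-1/2},\qquad\text{for which}\quad\|FT_1+ET_2\|\le1 .
\]
Block inversion gives $T_1T_1^H=(\Id+\hat F^H\hat F)^{-1}$ and $T_2T_2^H=(\Id+\hat E^H\hat E)^{-1}$. Thus $ET_1$, $FT_1$, $FT_2$ and $ET_2$ have the same Gram matrices as $A_2$, $J$, $B_2$ and $E/\hat E$, respectively. Together with $\|\Pi_EJ\|=\|\hat F/\hat F\|\le1$, this yields
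\begin{equation}\label{J}
(E/\hat E)(E/\hat E)^H\preceq2(\Id+JJ^H),\qquad JJ^H\preceq\Id+EE^H,\qquad JJ^H\preceq FF^H .
\end{equation}

Let $\mathcal C(\zeta)$ be the capacity region when $H_2$ is replaced by $\zeta H_2$. The polygon $\mathcal R$ is always computed at $\zeta=1$. For a set $\mathcal X$ of rate pairs, write $\mathcal X\ominus\delta=\{((R_1-\delta)^+,(R_2-\delta)^+):(R_1,R_2)\in\mathcal X\}$.

\begin{proposition}\label{p3}
If $1\le|\zeta|\le2$, then $\mathcal C(\zeta)\ominus O(m)\subset\mathcal R$.
\end{proposition}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

\begin{proposition}\label{p4}
Let $\zeta$ be uniform on the unit circle, or uniform on $[1,2]$. With probability at least $1-\epsilon$, we have $\mathcal R\ominus O(m\log(2/\epsilon))\subset\mathcal C(\zeta)$.
\end{proposition}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

The two propositions give the second main result.

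\begin{theorem}\label{th2}
There is an absolute constant $c$ such that, for all numbers of antennas, all channel matrices, all $P>0$ and all $\epsilon\in(0,1)$,
\[
\mathcal C(\zeta)\ominus cm\subset\mathcal R,\qquad\mathcal R\ominus cm\log(2/\epsilon)\subset\mathcal C(\zeta).
\]
The first inclusion holds whenever $1\le|\zeta|\le2$. The second holds for all $\zeta$ on the unit circle, and for all $\zeta\in[1,2]$, apart from a fraction at most $\epsilon$ of each.
\end{theorem}

Real channels may have $g=\infty$, in which case Theorem \ref{th1} gives only an upper bound. Theorem \ref{th2} covers them.

\begin{corollary}
Consider a real channel with unit-variance real noise, and multiply $H_2$ by $\zeta\in[1,2]$. Outside a set of $\zeta$ of measure $\epsilon$, its secrecy capacity region and its secrecy capacity with a cooperative jammer are within $O(m\log(2/\epsilon))$ bits of $\frac12\mathcal R$ and $\frac12\bar C$, respectively.
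\end{corollary}
\begin{IEEEproof}
One use of the complex channel with the same matrices and power is equivalent to two uses of the real channel. This gives the claim on the region. Comparing Theorems \ref{th1} and \ref{th2} at a phase where both hold with $\epsilon=1/4$ shows that $\max\{R_1:(R_1,0)\in\mathcal R\}=\bar C+O(m)$.
\end{IEEEproof}

\section{Examples}
\subsection{Single-antenna terminals}
Let the four gains be nonzero scalars, and put $s_k=|H_k|^2P/2$ and $e_k=|G_k|^2P/2$. Then
\[
EE^H=\frac{s_1(1+e_2)}{1+e_1+e_2},\qquad FF^H=\frac{s_2(1+e_1)}{1+e_1+e_2},\qquad SS^H=\frac{s_1(1+s_2+e_2)}{(1+e_1)(1+s_2)+e_2}.
\]
Moreover $g=-2\log|\sin\psi|$, where $\psi$ is the argument of $H_2G_1/(H_1G_2)$. The gap therefore depends on $\psi$ alone. For $s_1=e_2=P$ and $s_2=e_1=P^\alpha$, the limit of $\bar C/\log P$ is
\[
\min\{1,\ \max(2-2\alpha,2\alpha-1),\ \tfrac32-\alpha\}\quad(\alpha\le1),\qquad\min\{\tfrac\alpha2,\ (2-\alpha)^+\}\quad(\alpha\ge1).
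\]
This is the seven-piece curve of \cite{CG}. For fixed gains, $\bar C$ grows as $\frac12\log P$, whereas the Gaussian maximum of \cite{Li} has zero s.d.o.f.

\subsection{The exceptional set is necessary}
Let every terminal have $\nu$ antennas, and let $H_1=G_1=G_2=\Id$, $H_2=e^{i\theta}\Id$ and $\rho=P/m\ge1$. Both $EE^H$ and $FF^H$ are at least $(\rho/2)\Id$, so $\bar C\ge\frac\nu2\log(\rho/2)$.

On the other hand, $nR_1\le I(x;y|z)+o(n)=n\br{(E+F)\xi}+o(n)$, so \eqref{ra} gives $C_s\le L(E+F)+2m$. If $|\theta|\le\rho^{-1/2}$, then $E+F=G\Gamma+(e^{i\theta}-1)\Gamma_2$ has norm at most 2, and $C_s=O(m)$. Thus
\[
\bar C-C_s(\theta)\ge\nu\log(1/\epsilon)-O(m)
\]
on a fraction $\epsilon=1/(\pi\sqrt\rho)$ of the phases. The term $4\nu\log(1/\epsilon)$ in Theorem \ref{th1} is therefore optimal up to the factor 4. In particular, no formula that ignores this phase approximates $C_s$ for all channels.

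\section{Conclusion}
The expression \eqref{Cbar} gives the secrecy capacity of the MIMO Gaussian wiretap channel with a cooperative jammer to within a constant number of bits per transmit antenna, at every power and for all link strengths, outside a small set of phases. The polygon $\mathcal R$ does the same when both transmitters have messages. We have not optimized the constants. The exact capacity, and its behavior inside the exceptional set, are not determined here.

\appendices
\section{Proof of Lemma \ref{rules}}
Call a random sequence $v(1),\dots,v(n)$ in $\mathbb C^p$ \emph{admissible} if $\operatorname{Cov}v(t)\preceq\Id+\Delta_t$ for some $\Delta_t\succeq0$ with $\sum_t\operatorname{tr}\Delta_t\le np$. Stacking two independent admissible sequences gives an admissible sequence. We need two further facts.

First, if $v$ is admissible, then
\begin{align}
\dent(Av+w)-\dent(w)&\le\sum_t\log\det(\Id+AA^H+A\Delta_tA^H)\nonumber\\
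&\le nL(A)+\sum_t\log\det(\Id+\Delta_t)\le n(L(A)+p).\label{adm}
\end{align}
The three steps use the Gaussian maximum entropy bound, the inequality $A^H(\Id+AA^H)^{-1}A\preceq\Id$, and concavity.

Second, let $v$ be admissible, let $q=Bv+w'$ with fresh noise $w'$, and let $M=(\Id+B^HB)^{-1/2}$. Then
\begin{equation}\label{est}
v=M^2B^Hq+M\eta,\qquad\eta=M(v-B^Hw').
\end{equation}
Here $\operatorname{Cov}\eta(t)\preceq\Id+M\Delta_tM$ and $\|M\|\le1$, so $\eta$ is admissible.

The sequence $\sqrt{m/P}\,x$ is admissible by the power constraint. Applying \eqref{est} to it, with $B=\sqrt{P/m}\,G$ and $q=z$, shows that $\xi$ is admissible. So is $\xi'$.

To prove \eqref{ra}, let $u=A\xi+A'\xi'$ and apply \eqref{est} to $v=\xi$. Then
\begin{align*}
n\br{u|\mathcal W}=I(\xi,\xi';u+w|\mathcal W,Z)&\le I(\xi;q|\mathcal W,Z)+\dent(u+w|q)-\dent(w)\\
&\le n\br{B\xi|\mathcal W}+\dent\big((A/B)\eta+A'\xi'+w\big)-\dent(w).
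\end{align*}
Since $\eta$ and $\xi'$ are independent, \eqref{adm} applies with $p=2m$.

Given $(\mathcal W,Z)$, the sequences $\xi$ and $\xi'$ are independent. The middle term of \eqref{rb} therefore equals $\frac1nI(\xi;A\xi+A'\xi'+w|\mathcal W,Z)$. This is nonnegative, and it can only increase when $\xi'$ is revealed. This proves \eqref{rb}.

Finally, $\Pi_C(w+Cw')$ is standard noise. Hence
\[
n\br{\Pi_Cu|\mathcal W}=\dent(u+w+Cw'|\mathcal W,Z)-\dent(w)-nL(C)\ge n\br{u|\mathcal W}-nL(C),
\]
which is \eqref{rc}.

\section{Proof of Proposition \ref{p2}}
We may assume $g<\infty$. For real $\tau$ and $\mu\ne0$ we have $|1+\tau\mu|\ge|\operatorname{Im}\mu|/|\mu|$. Apply \eqref{det} with $A=[S,E]$ and $B=[S,E+\tau F]$, and then with $A=[S,F]$ and $B=[S,F+\tau E]$. In each case the ratio of determinants is $\prod(1+\tau\mu)$, taken over the eigenvalues of one of the matrices in \eqref{g}. Therefore
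\begin{equation}\label{pencil}
\min\{L([S,E+\tau F]),\ L([S,F+\tau E])\}\ge\bar C-g\qquad\text{for all real }\tau .
\end{equation}

\emph{1) Input and leakage.} Use Definition 1 with $p=m$ and $D=3$, and put $r=3\log Q$. In \eqref{scheme} take
\[
\xi=\lambda(k)+M\eta/\sqrt2,\qquad M=(\Id+F^HF)^{-1/2},\qquad\eta\sim\mathcal{CN}(0,\Id),
\]
with $\eta$ independent of the index $k$. Form $\xi'$ from an independent copy $(k',\eta')$, and let $U=(k,\eta)$. Since $\EE\|\xi\|^2\le m$, the total power $\EE\|\Gamma\xi\|^2$ is at most $P$.

Reveal $\lambda(k')-\lambda(k)$ and $\eta'-\eta$ to the eavesdropper. By \eqref{scheme}, \eqref{leak} and $I(\eta;\eta'-\eta)=m$,
\begin{equation}\label{leak1}
I(U;z)\le(3+2m)+m+\dent(G\Gamma\xi+w_e)-\dent(w_e)\le4m+3 .
\end{equation}

\emph{2) The legitimate receiver.} The term $FM\eta'/\sqrt2+w_b$ has covariance at most $\frac32\Id$. Degrade $y$ by independent Gaussian noise so that this covariance equals $\frac32\Id$. Then $I(\eta;y|k,k')=\sigma$, where $\sigma=L(S/\sqrt3)$, and
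\begin{equation}\label{bob}
I(U;y)\ge I(k,k',\eta;y)-\Ent(k')=I(k,k';y)+\sigma-r .
\end{equation}
Given $(k,k')$, the output is Gaussian with covariance $K=\frac32\Id+\frac12SS^H$. Put $\Psi=(2K)^{-1/2}$. If the columns of $A$ lie in the range of $[E,F]$, which has dimension at most $m$, then
\begin{equation}\label{psi}
\sigma+L(\Psi A)=L([S,A]/\sqrt3)\ge L([S,A])-m\log3 .
\end{equation}
Mutual information is at least the cutoff rate \cite[Sec.~5.6]{Gal}. For this channel, that bound reads
\begin{equation}\label{cutoff}
I(k,k';y)\ge-\log\Big(Q^{-12}\sum_{k,k',l,l'}\chi(u,u')\Big),\qquad\chi(u,u')=e^{-\|\Psi(Eu+Fu')\|^2/2},
\end{equation}
where $u=\lambda(k)-\lambda(l)$ and $u'=\lambda(k')-\lambda(l')$ lie in the cube $\mathcal B=(-1,1)^{2m}$.

\emph{3) Averaging over the generators.} Put
\[
t=\bar C-g-\sigma-m\log(96\pi e).
\]
Fix $(k,k')$, and let $d=k-l$ and $d'=k'-l'$. We use \eqref{int} together with $e^{m-\|u\|^2/2}\ge1$ on $\mathcal B$. The term $d=d'=0$ equals 1.

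Suppose that $d,d'$ are linearly independent. There are at most $2^{2r}$ such terms. The residues of $u,u'$ modulo $\mathbb Z^{2m}$ are independent and uniform, so
\[
\EE\chi\le\int_{\mathcal B^2}\chi\le(2\pi e)^{2m}2^{-L(\Psi[E,F])}\le16^{-2m}2^{-2t}\le2^{-2t-3}.
\]
The third step uses \eqref{psi}, $L([E,F])\ge2\bar C-L(S)$ and $L(S)\le\sigma+m\log3$.

In the remaining terms $(d,d')=(av,bv)$, with $a,b$ coprime integers and $v\in\mathbb Z^3\setminus\{0\}$. Let $h=\max(|a|,|b|)<Q$. Up to sign there are at most $4h$ pairs $(a,b)$ for each $h$, and at most $(3Q/h)^3$ vectors $v$ for each pair. So there are at most $108\,Q^3\sum_hh^{-2}\le178\cdot2^r$ such terms.

Assume $|a|=h$, the other case being symmetric, and put $\tau=b/a$. The residue of $u$ is uniform. Given that residue and any representative $u$ of it, the residue of $u'$ is that of $\tau(u+j)$, with $j$ uniform on $\{0,\dots,h-1\}^{2m}$. If $u,u'\in\mathcal B$, then $u'=\tau u+c$ with $c\in\tau j+\mathbb Z^{2m}$ and $\|c\|_\infty<2$. For each $j$ this leaves at most $4^{2m}$ values of $c$. Summing over all representatives in $\mathcal B$ gives
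\[
\EE\chi\le16^m\sup_c\int_{\mathcal B}\chi(u,\tau u+c)\,du\le(32\pi e)^m2^{-L(\Psi(E+\tau F))}\le2^{-t},
\]
where the last step uses \eqref{pencil} and \eqref{psi}.

\emph{4) Choice of $Q$.} By \eqref{bob}, \eqref{cutoff} and Jensen's inequality, the mean of $I(U;y)$ over the generators is at least
\[
\sigma+r-\log\big(1+2^{2(r-t)-3}+178\cdot2^{r-t}\big).
\]
If $t\ge0$, take $Q=\lceil2^{t/3}\rceil$. Then $t\le r\le t+3$, and the bound is at least $\sigma+t-\log180\ge\sigma+t-8$. If $t<0$, take $Q=1$, for which \eqref{bob} gives $I(U;y)\ge\sigma>\sigma+t-8$. Since $\log(96\pi e)<10$ and $m\ge2$, \eqref{code1} and \eqref{leak1} give
\[
C_s\ge\bar C-g-14m-11\ge\bar C-g-20m .
\]

\section{Proof of Proposition \ref{p3}}
Replacing $F$ by $\zeta F$ changes the Gram matrices of $A_i$, $B_j$ and $J$ by bounded factors in the semidefinite order. It therefore changes the right sides of \eqref{c1} and \eqref{c2} by $O(m)$, which Step 4 absorbs. So we take $\zeta=1$.

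We use the two runs of Section III-A, with $n$ so large that the $o(1)$ terms are at most 1. The sign $\lesssim$ denotes inequality up to an additive $O(m)$. By \eqref{ra},
\begin{equation}\label{small}
\|A/B\|=O(1)\quad\Longrightarrow\quad\br{A\xi|\mathcal W}\lesssim\br{B\xi|\mathcal W},
\end{equation}
and likewise for $\xi'$. Let $U=(W_1,W_2')$ be the messages carried by $\bar y$, and let $V=(W_2,W_1')$ be the other two. By \eqref{fano}, $I(U;V|Z)=o(n)$. Hence
\begin{equation}\label{UV}
\br{u}-\br{u|U}=\tfrac1nI(U;u+w|Z)\lesssim\tfrac1nI(U;u+w|V,Z)\le\br{u|V}.
\end{equation}
Exchanging the two runs exchanges $U$ and $V$. Thus $\br{A\xi|V}=\br{A\xi'|U}$ and $\br{A\xi'|V}=\br{A\xi|U}$ for every $A$.

\emph{1) The rate split.} Let $s=\br{E\xi+F\xi'|U}$, and define
\[
b_1=s-\br{E\xi|U},\qquad b_2=s-\br{F\xi'|U},\qquad a=s-b_1-b_2,\qquad f_k=R_k-a-b_k .
\]
By \eqref{rb}, $a,b_1,b_2\ge0$. The $f_k$ may be negative. With these values,
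\[
R_1-\alpha_1=\br{F\xi|V},\qquad R_1-\alpha_2=b_1,\qquad\alpha_3-R_1=b_2,
\]
and symmetrically for the $\beta_j$.

We have $nb_1=I(\xi';\bar y|U,Z)$. Adding noise $Ew'$ to $\bar y$ cannot increase this. By \eqref{rb}, and by \eqref{small} with $B=0$,
\begin{equation}\label{hat}
b_1\ge\br{\Pi_EE\xi+\hat F\xi'|U}-\br{\Pi_EE\xi|U}\gtrsim\br{\hat F\xi'|U}=\br{\hat F\xi|V}.
\end{equation}
In the same way, $b_2\gtrsim\br{\hat E\xi|U}=\br{\hat E\xi'|V}$.

If $A_i$ is a block of $C$, then $\|\Pi_CA_i\|\le1$, and similarly for $B_j$. For such $C$, \eqref{small} and \eqref{hat} give
\begin{equation}\label{mod}
\br{\Pi_CE\xi|V}\lesssim R_1-\alpha_i\quad(i=1,2),\qquad\br{\Pi_CF\xi'|V}\lesssim R_2-\beta_j\quad(j=1,2).
\end{equation}

\emph{2) The constraints \eqref{c1} with $i,j\le2$.} Let $C=[A_i,B_j]$. If $i,j\in\{1,2\}$, then \eqref{fano}, \eqref{rc}, \eqref{rb} and \eqref{mod} give
\[
R_1+R_2\lesssim\tfrac1nI(U;\bar y|V,Z)\le\br{E\xi+F\xi'|V}\lesssim L(C)+(R_1-\alpha_i)+(R_2-\beta_j).
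\]
If $i\in\{1,2\}$ and $j=0$, we reveal $\xi'$ and get
\[
R_1\lesssim\tfrac1nI(W_1;\bar y|V,Z,\xi')\le\br{E\xi|V}\lesssim L(C)+R_1-\alpha_i .
\]
The case $i=0$ is symmetric, and $i=j=0$ is trivial. In each case $\alpha_i+\beta_j\lesssim L(C)$.

\emph{3) The constraints \eqref{c2}.} Let $C=[A_i,B_j,J]$. By \eqref{J}, $\|\Pi_C(E/\hat E)\|\le\sqrt2$. Hence $\br{\Pi_CE\xi|U}\lesssim\br{\hat E\xi|U}\lesssim b_2$. We claim that
\[
\br{\Pi_CE\xi}\lesssim\alpha_3-\alpha_i .
\]
For $i=3$ this is \eqref{small} with $B=0$. For $i=1,2$ it follows from \eqref{UV} and \eqref{mod}. For $i=0$ it follows from $\br{\Pi_CE\xi}\le R_1+\br{\Pi_CE\xi|W_1}=R_1+\br{\Pi_CE\xi|U}$.

Since $\|\Pi_CJ\|\le1$, the same argument gives $\br{\Pi_CF\xi'}\lesssim\beta_3-\beta_j$. By \eqref{fano}, \eqref{rc} and \eqref{rb},
\[
\alpha_3+\beta_3+a=R_1+R_2+s\lesssim\br{E\xi+F\xi'}\lesssim L(C)+(\alpha_3-\alpha_i)+(\beta_3-\beta_j).
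\]
Thus $\alpha_i+\beta_j+a\lesssim L(C)$.

\emph{4) Removing negative values and the slack.} Suppose $f_1<0$. With $\delta=\min(a,-f_1)$, replace $(f_1,a,b_2)$ by $(f_1+\delta,a-\delta,b_2+\delta)$. The rates do not change. No left side in Steps 2 and 3 increases, except when $i=1$. Those constraints follow from the ones with $i=0$, because $\alpha_1\le0$ still holds.

If $f_1$ remains negative, then $a=0$ and $b_1+f_1=R_1\ge0$. Replace $(f_1,b_1)$ by $(0,b_1+f_1)$. Now $\alpha_1=\alpha_2=0$, while $\alpha_3$ and the $\beta_j$ do not increase, so the constraints still hold. Treat $f_2$ in the same way, which does not affect $f_1$.

All five variables are now nonnegative. If $i=3$ or $j=3$, then \eqref{J} gives $L([A_i,B_j,J])\lesssim L([A_i,B_j])$, so \eqref{c1} follows from \eqref{c2} up to $O(m)$. Hence all constraints hold with slack $c_0m$, for an absolute $c_0$. Replace each variable $v$ by $(v-c_0m)^+$. Every left side has nonnegative integer coefficients, so it either becomes zero or drops by at least $c_0m$. The constraints then hold exactly, and each rate drops by at most $3c_0m$.

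\section{Proof of Proposition \ref{p4}}
Fix $f_1,f_2,a,b_1,b_2$ as in Definition 2. Let $D=c_1m$, where the absolute integer $c_1$ is chosen in Step 4.

\emph{1) Input and leakage.} We superpose six layers, with the following rates and precoders:
\[
\begin{array}{c|cccccc}
\ell&1&2&3&4&5&6\\\hline
r_\ell&f_1&b_1&a&f_2&b_2&a\\
M_\ell&(\Id+F^HF)^{-1/2}&\Id&T_1&(\Id+E^HE)^{-1/2}&\Id&\zeta T_2
\end{array}
\]
Layer $\ell$ uses a constellation $\lambda_\ell$ from Definition 1, with $Q=\lfloor2^{r_\ell/D}\rfloor$ and with $p\le2m$ equal to the number of columns of $M_\ell$. We take $\lambda_6=\lambda_3$. All other generators are independent. With twelve independent indices, the transmitters send
\[
x_1=\tfrac1{17}\Gamma_1\sum_\ell M_\ell\lambda_\ell(k_\ell),\qquad x_2=\tfrac1{17}\Gamma_2\sum_\ell M_\ell\lambda_\ell(k'_\ell).
\]
Each sum has norm at most $12\sqrt m$, so the power constraint holds. Let $U_1=(k_1,k_2,k_3)$ and $U_2=(k_4',k_5',k_6')$. Then $\Ent(U_k)\ge f_k+a+b_k-3D$. Revealing the six differences $\lambda_\ell(k_\ell')-\lambda_\ell(k_\ell)$ and arguing as in \eqref{leak1} gives
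\begin{equation}\label{leak2}
I(U_1,U_2;z)=O(m+D).
\end{equation}

\emph{2) The received signals.} Project $y$ onto the range of $[E,F]$, so that it has at most $m$ coordinates. The matrices $FM_1$, $EM_4$ and $FT_1+ET_2$ have norm at most 1. Therefore
\begin{align*}
17y={}&\big\{A_1\lambda_1(k_1)\big\}+\big\{\zeta B_1\lambda_4(k_4')\big\}+\big\{E\lambda_2(k_2)+\zeta F\lambda_2(k_2')\big\}+\big\{E\lambda_5(k_5)+\zeta F\lambda_5(k_5')\big\}\\
&+\big\{ET_1\lambda_3(k_3)+\zeta FT_1\big(\lambda_3(k_3')-\lambda_3(k_6)\big)+\zeta^2FT_2\lambda_3(k_6')\big\}+\tilde w,
\end{align*}
where $\EE\|\tilde w\|^2=O(m)$. Write this as $\sum_{j=1}^9\zeta^{e_j}C_jv_j+\tilde w$. The braces divide the nine signals into five groups with independent generators. Within each group the exponents $e_j$ strictly increase.

Each $v_j$ satisfies $\|v_j\|_\infty\le1$ and $v_j\equiv\kappa_j\cdot\omega$, where the \emph{label} $\kappa_j\in[-Q,Q]^D$ is an index or the difference $k_3'-k_6$. Here $Q$ and $\omega$ are those of the group, and congruences are modulo integer vectors. The labels determine $(U_1,U_2)$.

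For a set $\mathcal T$ of signals, let $C_{\mathcal T}$ be the matrix with blocks $C_j$, $j\in\mathcal T$. Let $r(\mathcal T)$ be the sum of their layer rates, with one term for each signal. Up to equality of Gram matrices, the nine pairs of matrix and rate are
\[
(A_1,f_1),\ (A_2,a),\ (A_3,b_1),\ (A_3,b_2),\ (B_1,f_2),\ (B_2,a),\ (B_3,b_1),\ (B_3,b_2),\ (J,a).
\]
Apply \eqref{c1} or \eqref{c2}, according to whether $J$ occurs in $\mathcal T$, with the largest subscripts of $A$ and $B$ that occur (zero if none does). This gives
\begin{equation}\label{subset}
r(\mathcal T)\le L(C_{\mathcal T})\qquad\text{for every }\mathcal T .
\end{equation}

Let $\mathcal N$ count the tuples of integer vectors $d_j\in[-2Q,2Q]^D$ for which there exist $u_j$ with
\begin{equation}\label{coll}
u_j\equiv d_j\cdot\omega,\qquad\|u_j\|_\infty\le2,\qquad\Big\|\sum_j\zeta^{e_j}C_ju_j\Big\|^2\le2m .
\end{equation}
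Round the real coordinates of $\tilde w$ to integers. The result has at most $2m$ coordinates and second moment $O(m)$, so its entropy is $O(m)$. Given it and $y$, any two possible label tuples differ by a tuple counted in $\mathcal N$. Hence
\begin{equation}\label{equiv}
\Ent(U_1,U_2|y)\le\log\mathcal N+O(m).
\end{equation}

\emph{3) The mean of $\mathcal N$.} Consider a group with $s\le3$ signals. Arrange its vectors $d_j$, in order of increasing exponent, as the columns of a $D\times s$ matrix. Let $\Lambda$ be the lattice of all integer vectors in the row space of this matrix. Let $\varrho$ be its rank and $h_\Lambda\ge1$ its covolume, with $h_\Lambda=1$ if $\varrho=0$.

The rows span that space and have length $O(Q)$, so the Voronoi cell of $\Lambda$ has diameter $O(Q)$. Comparing volumes shows that $\Lambda$ has $O(Q^\varrho/h_\Lambda)$ points in $[-2Q,2Q]^s$. Thus at most
\begin{equation}\label{count}
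2^{O(D)}Q^{\varrho D}h_\Lambda^{-D}
\end{equation}
matrices give the same $\Lambda$.

Call a column a \emph{pivot} if it is not in the span of the earlier columns. There are $\varrho$ pivots. Every other column is a combination $d_j=\sum_{i<j}c_{ji}d_i$ of earlier pivots. The pivot positions and the $c_{ji}$ depend only on $\Lambda$. By Cramer's rule, the $c_{ji}$ are, up to sign, ratios of maximal minors of a basis of $\Lambda$, with a common denominator $\Delta$. By Cauchy--Binet, these minors are at most $h_\Lambda$ in modulus. So in \eqref{coll},
\[
u_j=\sum_{i<j}c_{ji}u_i+o_j,
\]
where $\Delta o_j$ is an integer vector with entries $O(h_\Lambda)$. The offset $o_j$ therefore lies in a fixed set of size $(2h_\Lambda)^{O(m)}$.

Now fix the lattices $\boldsymbol\Lambda$ of all five groups. Let $h$ be the product of their covolumes and $\mathcal T$ the set of all pivots. For fixed offsets, the sum in \eqref{coll} is a constant plus
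\[
\sum_{i\in\mathcal T}\zeta^{e_i}\tilde C_i(\zeta)u_i,\qquad\tilde C_i(\zeta)=C_i+\sum_{j}c_{ji}\zeta^{e_j-e_i}C_j,
\]
where $j$ runs over the later non-pivots in the group of $i$. The matrix $\tilde C(\zeta)$ with these blocks is a polynomial in $\zeta$ of degree at most 2. Since $e_j>e_i$, we have $\tilde C(0)=C_{\mathcal T}$. By \eqref{det},
\[
L(\tilde C(\zeta))\ge L(C_{\mathcal T})+2\log|\varphi_{\boldsymbol\Lambda}(\zeta)|,
\]
where $\varphi_{\boldsymbol\Lambda}$ is a polynomial of degree at most $2m$ with $\varphi_{\boldsymbol\Lambda}(0)=1$. Restoring the factors $\zeta^{e_i}$ cannot decrease $L$, since $|\zeta|\ge1$.

The residues $d_i\cdot\omega$, $i\in\mathcal T$, are independent and uniform. The probability that \eqref{coll} has a solution is therefore at most the sum, over the offsets, of the volume of the set of $(u_i)_{i\in\mathcal T}$ that satisfy its two inequalities. On that set the integrand of \eqref{int} is at least $2^{-O(m)}$. So the probability is at most
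\[
(2h)^{O(m)}\,2^{-L(C_{\mathcal T})}\,|\varphi_{\boldsymbol\Lambda}(\zeta)|^{-2}.
\]
Multiply by \eqref{count} for each group. The product of the factors $Q^{\varrho D}$ is at most $2^{r(\mathcal T)}$. By \eqref{subset},
\begin{equation}\label{EN}
\EE_\omega\mathcal N\le2^{O(m+D)}\,\Phi(\zeta),\qquad\Phi(\zeta)=\sum_{\boldsymbol\Lambda}h^{c_2m-D}|\varphi_{\boldsymbol\Lambda}(\zeta)|^{-2},
\end{equation}
where the absolute constant $c_2$ does not depend on $c_1$. We let the sum run over all tuples of rational row spaces, so that $\Phi$ does not depend on the rates.

\emph{4) Averaging over $\zeta$.} For either law of $\zeta$, we have $\EE|1+\mu\zeta|^{-1/2}=O(1)$ uniformly in $\mu\in\mathbb C$. Indeed, $|1+\mu\zeta|\ge\frac12$ if $|\mu|\le\frac14$, and $|1+\mu\zeta|\ge\frac14|\zeta+1/\mu|$ otherwise. Each $\varphi_{\boldsymbol\Lambda}$ is a product of $2m$ such factors, some possibly with $\mu=0$. H\"older's inequality gives $\EE|\varphi_{\boldsymbol\Lambda}|^{-1/(4m)}=O(1)$.

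Each of the five lattices is determined by its rank and at most three integer minors. So $O(X^{15})$ tuples $\boldsymbol\Lambda$ have $h\le X$. Choose $c_1\ge c_2+128$. By subadditivity of $x\mapsto x^{1/(8m)}$,
\[
\EE\,\Phi(\zeta)^{1/(8m)}\le O(1)\sum_{\boldsymbol\Lambda}h^{-16}=O(1).
\]
By Markov's inequality, $\log\Phi(\zeta)\le O(m\log(2/\epsilon))$ with probability at least $1-\epsilon$.

For every such $\zeta$ and every rate split, \eqref{EN} provides generators for which the $\lambda_\ell$ are injective and $\log\mathcal N\le O(m\log(2/\epsilon))$. Substituting \eqref{leak2} and \eqref{equiv} into \eqref{code2} shows that the rates $\big(f_k+a+b_k-O(m\log(2/\epsilon))\big)^+$, $k=1,2$, are achievable.

\end{document}
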